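\documentstyle[12pt]{article}

\newcommand\equ[1]{{\rm (\ref{#1})}}
\newcommand\beq[1]{\begin{equation}\label{#1}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\giu}{{\medskip\noindent}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newcommand{\torus}{{\bf T}}
\newcommand{\real}{{\bf R}}
\newcommand{\integer}{{\bf Z}}
\newcommand{\complex}{{\bf C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\renewcommand{\o}{\omega}
\renewcommand{\O}{\Omega}
\newcommand{\cA}{{\cal A}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\ba}{{\overline a}}
\newcommand{\bp}{{\overline p}}
\newcommand{\bw}{{\overline w}}
\newcommand{\bZ}{{\overline Z}}
\newcommand{\hm}{{\hat m}}
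\newcommand{\wo}{{\widetilde\omega}}
\newcommand{\wO}{{\widetilde\Omega}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Periodic orbits close to elliptic tori:\\
a short proof by first order averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\footnotesize We give a short proof of the Birkhoff-Lewis
type theorem of Berti, Biasco and Valdinoci on periodic orbits accumulating
on an elliptic invariant torus of a Hamiltonian system. When the normal
coordinates are scaled like the actions, one step of non-canonical averaging
determines the flow over a whole period, and the periodic orbits are found by
shooting. The periods are selected by an elementary argument on subgroups.
The proof also covers smooth Hamiltonians and sharpens the estimate on the
angles.}

\tableofcontents

\section*{Introduction}

Birkhoff and Lewis [BL] showed that a non-resonant elliptic periodic orbit
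with non-degenerate twist is a limit of periodic orbits of growing period;
see also Moser [Mo]. Conley and Zehnder [CZ] obtained the same conclusion for
KAM tori of maximal dimension. Lower dimensional elliptic tori present a
further difficulty, because the period may resonate with the oscillations
normal to the torus. This case was settled by Berti, Biasco and Valdinoci
[BBV]. In rough form (see Theorem \ref{main} for the full statement) their
result is:

\begin{theorem}
An elliptic invariant torus satisfying suitable non-resonance and twist
conditions lies in the closure of a family of periodic orbits whose minimal
periods tend to infinity.
\end{theorem}

They applied it to the spatial planetary three-body problem. Bambusi and
Berti [BB] adapted the method to some Hamiltonian PDEs, and Biasco and
Coglitore [BC] treated the planar $(N+1)$-body problem. Perturbations of
lower dimensional tori that are already filled by periodic orbits have been
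studied by Fonda and Gidoni [FG] through a Poincar\'e-Birkhoff theorem.

The proof in [BBV], which is the only one we know, has three preparatory
parts. A canonical normal form is computed by Lie series through three orders
in the small parameter. Non-resonant periods are constructed case by case,
using linear congruences, ergodization times and a measure estimate. Finally
a Lyapunov-Schmidt reduction is carried out in a space of paths, by means of
a Green operator. In this note these parts are replaced as follows.

\begin{itemize}
\item We give the actions and the normal coordinates the {\it same} size
$1/T$, where $T$ is the period. After a linear shift of the normal
coordinates, everything that matters over time $T$ is of first order in
$1/T$. Hence one step of the classical Krylov-Bogoliubov averaging [BM]
suffices, and it need not be canonical.
\item The phases accumulated by the normal oscillations are {\it additive}
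in the pair (period, winding vector). So one non-resonant pair, of any size,
produces non-resonant periods in every sufficiently long interval.
\item The reduction becomes a finite dimensional equation for the initial
data, with an explicit invertible linear part.
\end{itemize}

Shooting, followed by a search for critical points on a torus, is the
original method of [BL] and [Mo]. The non-resonance requirement on the
period, the counting bound behind Lemma \ref{onepair}, and the arguments of
Subsection \ref{sec-var} for the multiplicity and the minimal period are
adapted from [BBV]. No result of that paper is used. Besides elementary
calculus and ODE theory, we rely only on the Lusternik-Schnirelmann theorem.

Section \ref{sec-stat} contains the statement. The periods are chosen in
Section \ref{sec-res}, the flow is computed in Section \ref{sec-av}, and the
proof is completed in Section \ref{sec-per}.

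\giu
{\bf Notations:} $\torus^n:=\real^n/2\pi\integer^n$, $e_i$ is the $i$-th unit
vector, $x\cdot y:=\sum x_iy_i$ (without conjugation), and
$\partial_i:=\partial_{\f_i}$. The mean over $\f\in\torus^n$ is
$\langle\,\cdot\,\rangle$. A vector acting on $\complex^m$ is read as a
diagonal matrix. Constants $C,c,C_0,\dots$ depend only on the Hamiltonian.
References to [BBV] follow the arXiv version.

\section{Statement of the theorem}\label{sec-stat}

Let $n\geq2$, $m\geq 0$ and
$(I,\f,Z)\in\real^n\times\torus^n\times\complex^m$. Near the torus
$\cT:=\{I=0,\ Z=0\}$ consider a real valued Hamiltonian
\beq{ham}
H=\o\cdot I+\O Z\cdot\bZ+\sum_{2|\nu|+|a+\ba|\geq3}
R_{\nu,a,\ba}(\f)\,I^\nu Z^a\bZ^{\ba},
\eeq
with $\o\in\real^n$, $\O\in\real^m$ and equations of motion
\beq{Heq}
\dot I=-\partial_\f H,\qquad \dot\f=\partial_IH,\qquad
\dot Z=\ii\,\partial_\bZ H .
\eeq
$H$ may be real analytic, as in [BBV], or only $C^\infty$, in which case
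\equ{ham} is its Taylor series. We write
$R_{\nu,a,\ba}(\f)=\sum_\ell R_{\nu,a,\ba,\ell}\,e^{\ii\ell\cdot\f}$. Since
$H$ is real, $R_{\nu,\ba,a}(\f)$ is the conjugate of $R_{\nu,a,\ba}(\f)$. We
assume the second order Melnikov conditions: for some $\gamma,\tau>0$,
\beq{mel}
|\o\cdot\ell+\O\cdot h|\geq\frac{\gamma}{1+|\ell|^\tau}\qquad
\forall\,(\ell,h)\in\integer^n\times\integer^m\setminus\{0\},\quad |h|\leq2 .
\eeq

Order the $\O_j$ so that $\hat\o:=(\o,\O_{\hm+1},\dots,\O_m)$ is rationally
independent and each $\O_j$ with $j\leq\hm$ is a rational combination of the
components of $\hat\o$. Let $M_j$ be the least common denominator of the
coefficients of this combination.

Put $p_{ji,\ell}:=R_{e_i,e_j,0,\ell}$ and $d_{j\ell}:=\o\cdot\ell+\O_j$. The
$n\times n$ twist matrix $\cR$ and the $m\times n$ coupling matrix $\cQ$ are
the real matrices
\begin{eqnarray}
\cR_{ii'}&:=&(1+\delta_{ii'})R_{e_i+e_{i'},0,0,0}
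-2\re\sum_{j,\ell}\frac{p_{ji,\ell}\,\bp_{ji',\ell}}{d_{j\ell}},\label{R}\\
\cQ_{ji}&:=&R_{e_i,e_j,e_j,0}
-2\re\sum_{j',\ell}(1+\delta_{jj'})
\frac{R_{0,e_j+e_{j'},e_j,\ell}\;\bp_{j'i,\ell}}{d_{j'\ell}}\nonumber\\
&&-\,2\re\sum_{i',\ell}\ell_{i'}
\frac{p_{ji,\ell}\,\bp_{ji',\ell}}{d_{j\ell}}.\label{Q}
\end{eqnarray}

\begin{theorem}\label{main}
Assume \equ{mel}, $\det\cR\neq0$, and one of the following conditions:
\begin{itemize}
\item[$(a)$] $m\leq2$, or $\hm=0$, or $M_j\geq\hm\geq1$ for all $j\leq\hm$;
\item[$(b)$] $(\O-\cQ\cR^{-1}\o)_j\neq0$ for all $1\leq j\leq m$.
\end{itemize}
Then there are $\eta_0,C_0,C_1>0$ such that, for every $\eta\in(0,\eta_0]$,
the interval $[\eta^{-2},\eta^{-2}+C_0]$ contains an open set $\cA_\eta$ of
measure greater than $1/C_0$ with the following property. For every
$T\in\cA_\eta$ there are $k\in\integer^n$, with $\wo:=2\pi k/T$ satisfying
$|\wo-\o|\leq C_1\eta^2$, and at least $n$ geometrically distinct
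$T$-periodic solutions of \equ{Heq} such that
\begin{itemize}
\item[$(i)$] $\sup_{t\in\real}\big(|I(t)|+|Z(t)|+|\bZ(t)|\big)\leq C_1\eta^2$;
\item[$(ii)$] $\sup_{t\in\real}|\f(t)-\f(0)-\wo t|\leq C_1\eta^2$.
\end{itemize}
Their minimal periods are at least $T^{1/(\tau+1)}/C_1$, and the closure of
the union of all these orbits contains $\cT$.
\end{theorem}

This is Theorem 1.1 of [BBV], with $\eta^2$ in place of $\eta$ in $(ii)$.

\begin{remark}{\rm Two details of the statement in [BBV] call for comment.

(1) The matrix $\cQ$ serves there as the first order shift of the normal
frequencies, that is, the coefficient of $I_iz_j\overline z_j$ in the normal
form. The closed formula printed for it agrees with \equ{Q} except that the
factor $1+\delta_{jj'}$, which comes from differentiating $Z_j^2$, is
missing. This is a misprint. For $n=m=1$ and
$H=\o I+\O|Z|^2+(I+|Z|^2)(Z+\bZ)$, the equilibrium $Z=-I/\O+O(I^2)$ has
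frequency $\O-4I/\O+O(I^2)$, in agreement with \equ{Q}, whereas the printed
formula gives $\cQ=-2/\O$. Condition $(b)$ is to be read with the true
coefficient \equ{Q}. Condition $(a)$, the one used for the three-body
problem, does not involve $\cQ$.

(2) The assumption $n\geq2$ is implicit in [BBV]. We use it only to bound the
minimal period. That bound fails for $n=1$, as $H=\o I+I^2/2+\O|Z|^2$ shows.}
\end{remark}

{\bf Idea of the proof.} Let $\e:=1/T$. Up to small errors, a solution with
$I\approx\e J_*$ winds with frequency $\o+\e\cR J_*$ and oscillates normally
with frequencies $\O+\e\cQ J_*$. We choose $T$ and $J_*$ so that after time
$T$ the angles close up, while no normal oscillation does. Then, for each
initial angle, $I(0)$ and $Z(0)$ can be adjusted so that $\f$ and $Z$ close
up exactly. The remaining defect $I(T)-I(0)$ is the gradient of a function of
the initial angle.

\section{Choice of the non-resonant periods}\label{sec-res}

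Let $B:=\cQ\cR^{-1}$, with rows $B_j$, and $\xi:=\O-B\o$. For
$(T,k)\in\real\times\integer^n$ define
\beq{Theta}
\Delta(T,k):=2\pi k-\o T,\qquad
\Theta(T,k):=\O T+B\Delta(T,k)=\xi T+2\pi Bk .
\eeq
Both maps are additive. Conditions $(a)$ and $(b)$ are used only in the next
lemma, so its conclusion may replace them in Theorem \ref{main}.

\begin{lemma}\label{onepair}
If $(a)$ or $(b)$ holds, there is $g_0\in\real\times\integer^n$ such that
$e^{\ii\Theta_j(g_0)}\neq1$ for all $j$.
\end{lemma}

\Proof For fixed $k$, an index with $\xi_j\neq0$ excludes only countably many
$T$. This settles case $(b)$. In case $(a)$ it remains to find $k$ outside
the subgroups
$$\Lambda_j:=\{k\in\integer^n:\ B_j\cdot k\in\integer\},\qquad
\mbox{for the $j$ such that }\ \O_j=B_j\cdot\o .$$
If $B_j$ has an irrational entry, $\Lambda_j$ has rank less than $n$, so it
lies in a hyperplane. Let $E$ be the set of the remaining indices. For
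$j\in E$, the index of $\Lambda_j$ in $\integer^n$ is the least common
denominator of the entries of $B_j$. The relation $\O_j=B_j\cdot\o$ shows
that $j\leq\hm$ and that this denominator is $M_j$. Moreover $M_j\geq2$ by
\equ{mel}. Hence each alternative in $(a)$ gives
$$\sum_{j\in E}1/M_j\leq1 .$$
Let $N:=\prod_{j\in E}M_j$. In the finite group $\integer^n/N\integer^n$ the
$\Lambda_j$, $j\in E$, define proper subgroups. They all contain $0$, and
their cardinalities add up to at most $N^n$. So they do not cover the group,
and some coset of $N\integer^n$ avoids them all. Such a coset is not
contained in finitely many hyperplanes, so it contains the required $k$. \Qed

The second lemma is the usual compactness argument for almost periodicity.

\begin{lemma}\label{periods}
There are $C_0,c>0$ such that, for every $L\in\real$, one can find an open
interval $\cA\subset[L,L+C_0]$ of length greater than $1/C_0$ and
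$k\in\integer^n$ with
\beq{nonres}
|\Delta(T,k)|\leq C_0,\qquad |e^{\ii\Theta_j(T,k)}-1|\geq c\qquad
\forall\,T\in\cA,\ \ 1\leq j\leq m .
\eeq
\end{lemma}

\Proof Take $c>0$ with $|e^{\ii\Theta_j(g_0)}-1|\geq3c$ for all $j$. Since
$\torus^m$ is compact, there is a finite set
$G\subset\real\times\integer^n$ such that each $g\in\real\times\integer^n$
has some $g'\in G$ with $|e^{\ii\Theta_j(g)}-e^{\ii\Theta_j(g')}|<c$ for all
$j$. Given $t\in\real$, choose $g=(t,k')$ with $|\Delta(g)|_\infty\leq\pi$,
and put
$$(T_1,k):=g_0+g-g' .$$
By additivity $|e^{\ii\Theta_j(T_1,k)}-1|\geq2c$, while $|T_1-t|$ and
$|\Delta(T_1,k)|$ are bounded independently of $t$. Let
$\cA:=(T_1-\sigma,T_1+\sigma)$ with $\sigma:=c/(1+|\xi|)$. On $\cA$ the
second inequality in \equ{nonres} holds. The other claims follow by taking
$C_0$ large and $t:=L+C_0/2$. \Qed

\section{Averaging around the elliptic torus}\label{sec-av}

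Let $H_2$ and $H_3$ be the parts of the last sum in \equ{ham} of {\it
ordinary} degree $2$ and $3$ in $(I,Z,\bZ)$. There is no part of lower
degree. With $p_j:=(p_{j1},\dots,p_{jn})$ and
$p_{ji}(\f):=R_{e_i,e_j,0}(\f)$,
$$H_2=\sum_{|\nu|=2}R_{\nu,0,0}(\f)I^\nu+2\re\sum_j(p_j(\f)\cdot I)Z_j .$$
Thus $\dot Z_j=\ii\O_jZ_j+\ii\,\bp_j\cdot I$ up to quadratic terms. To remove
the forcing term let $U(\f)$ be the $m\times n$ matrix with rows $u_j$, where
\beq{u}
u_{ji}(\f):=-\sum_\ell\frac{\bp_{ji,\ell}}{d_{j\ell}}\,e^{-\ii\ell\cdot\f},
\qquad\mbox{so that}\qquad
(\o\cdot\partial_\f-\ii\O_j)u_j=\ii\,\bp_j .
\eeq
$U$ is smooth by \equ{mel}. For small $\e>0$ introduce $(J,w)$ by
\beq{scal}
I=\e J,\qquad Z=\e\,\big(U(\f)J+w\big).
\eeq
In this section $O(\e^r)$ denotes a smooth function which is bounded by
$C\e^r$ {\it together with its first derivatives} in the phase variables, on
any fixed bounded region. By \equ{u}, system \equ{Heq} becomes
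\beq{sys}
\dot\f=\o+\e f+O(\e^2),\qquad \dot J=\e g+O(\e^2),\qquad
\dot w=\ii\O w+\e h+O(\e^2),
\eeq
where
$$f:=\partial_IH_2,\qquad g:=-\partial_\f H_2,\qquad
h_j:=\ii\,\partial_{\bZ_j}H_3-\sum_{i'}
\big(f_{i'}\,\partial_{i'}u_j\cdot J+u_{ji'}\,g_{i'}\big),$$
and the derivatives of $H_2,H_3$ are evaluated at $(J,\f,U(\f)J+w)$. As
polynomials in $(J,w,\bw)$, $f$ is homogeneous of degree one and $g,h$ of
degree two. Only $h$ has terms quadratic in $(w,\bw)$; we call their sum
$q(\f,w)$.

\begin{lemma}\label{means}
At $w=0$ one has $\ \langle f\rangle=\cR J$, $\ \langle g\rangle=0$,
$\ \langle\partial_{w_j}h_j\rangle=\ii(\cQ J)_j$.
\end{lemma}

\Proof At $w=0$ we have $Z_j=u_j\cdot J$, so
$$f_i=\sum_{i'}\Big((1+\delta_{ii'})R_{e_i+e_{i'},0,0}
+2\re\sum_jp_{ji}u_{ji'}\Big)J_{i'} .$$
Inserting \equ{u} and taking the mean gives \equ{R}. Next, the derivatives
$\partial_iR_{\nu,0,0}$ have zero mean, so
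$$\langle g_i\rangle=-2\re\sum_j
\big\langle(\partial_ip_j\cdot J)(u_j\cdot J)\big\rangle
=2\re\sum_{j,\ell}\frac{\ii\ell_i}{d_{j\ell}}
\Big|\sum_{i'}p_{ji',\ell}J_{i'}\Big|^2=0 .$$
Finally $\partial_{w_j}f_{i'}=p_{ji'}$ and
$\partial_{w_j}g_{i'}=-\partial_{i'}p_j\cdot J$. Hence the coefficient of
$J_i$ in $\partial_{w_j}h_j$ is
$$\ii R_{e_i,e_j,e_j}
+2\ii\,\re\sum_{j'}(1+\delta_{jj'})R_{0,e_j+e_{j'},e_j}u_{j'i}
+\sum_{i'}\big(u_{ji'}\partial_{i'}p_{ji}-p_{ji'}\partial_{i'}u_{ji}\big).$$
By \equ{u}, the means of these three terms are $\ii$ times the three terms
of \equ{Q}. \Qed

\begin{proposition}{\bf (The flow up to time $1/\e$)}\label{flow}
Let $J_*$ range in a fixed bounded subset of $\real^n$, let $\e=1/T$ be
small, and set $\wo:=\o+\e\cR J_*$, $\wO:=\O+\e\cQ J_*$. For
$\f_0\in\real^n$ and $(y,v)$ in the closed unit ball of
$\real^n\times\complex^m$, the solution of \equ{sys} starting from
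$(\f,J,w)=(\f_0,J_*+\sqrt\e\,y,\sqrt\e\,v)$ exists for $0\leq t\leq T$, and
\begin{eqnarray*}
\f(t)&=&\f_0+\wo t+\sqrt\e\,(t/T)\,\cR y+O(\e),\\
J(t)&=&J_*+\sqrt\e\,y+O(\e),\\
w(t)&=&\sqrt\e\,e^{\ii\wO t}v+O(\e).
\end{eqnarray*}
The remainders and their first derivatives in $(y,v)$ are bounded by $C\e$,
uniformly in $t$, $\f_0$ and $J_*$.
\end{proposition}

\Proof Write \equ{sys} as $\dot x=X_0(x)+\e X_1(x)+O(\e^2)$, with
$x:=(\f,J,w)$, $X_0:=(\o,0,\ii\O w)$ and $X_1:=(f,g,h)$. For a smooth vector
field $\chi$, periodic in $\f$, the map $x':=x-\e\chi(x)$ is invertible on
bounded regions for small $\e$, and
$$\dot x'=X_0(x')+\e\,(X_1-{\cal L}\chi)(x')+O(\e^2),\qquad
{\cal L}\chi:=D\chi\,X_0-DX_0\,\chi .$$
The operator ${\cal L}$ multiplies a monomial
$e^{\ii\ell\cdot\f}J^\nu w^a\bw^{\ba}$ by
$$\ii\big(\o\cdot\ell+\O\cdot(a-\ba)\big)\qquad\mbox{or}\qquad
\ii\big(\o\cdot\ell+\O\cdot(a-\ba-e_j)\big),$$
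according to whether it stands in a $(\f,J)$-component or in the
$w_j$-component. If $|a+\ba|\leq1$, these divisors obey the lower bound
\equ{mel}, with two exceptions: $\ell=0$, $a=\ba=0$ in the first case, and
$\ell=0$, $a=e_j$, $\ba=0$ in the second. The exceptional terms of $X_1$ are
exactly those computed in Lemma \ref{means}. Define $\chi$ by dividing every
other term of $X_1$ with $|a+\ba|\leq1$ by its divisor. Then $\chi$ is
smooth, its $(\f,J)$-components are real, and
\begin{eqnarray*}
\dot\f'&=&\o+\e\cR J'+O(\e^2),\qquad\qquad \dot J'\ =\ O(\e^2),\\
\dot w'&=&\ii(\O+\e\cQ J')w'+\e\,q(\f',w')+O(\e^2).
\end{eqnarray*}
Now substitute
$$\f'=\f_0+\wo t+\sqrt\e\,\psi,\qquad J'=J_*+\sqrt\e\,Y,\qquad
w'=\sqrt\e\,e^{\ii\wO t}V,\qquad s=\e t .$$
Since $q$ is quadratic and $e^{\ii\wO t}$ is unitary, we obtain
$$\frac{d\psi}{ds}=\cR Y+O(\sqrt\e),\qquad \frac{dY}{ds}=O(\sqrt\e),\qquad
\frac{dV}{ds}=O(\sqrt\e).$$
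The remainders are estimated in $C^1$ with respect to $(\psi,Y,V)$ in a
bounded region, uniformly in $s$, $\f_0$ and $J_*$. The initial datum is
$(0,y,v)+O(\sqrt\e)$. Apply Gronwall's inequality on $0\leq s\leq1$ to this
system and to its variational equation. It shows that the solution exists on
this interval and that
$$(\psi,Y,V)(s)=(s\cR y,\,y,\,v)+O(\sqrt\e)$$
in $C^1$ with respect to $(y,v)$. Since $x=x'+O(\e)$, the claim follows. \Qed

\section{Construction of the periodic orbits}\label{sec-per}

Let $\cA_\eta$ and $k$ be given by Lemma \ref{periods} with $L=\eta^{-2}$,
where $\eta$ is small. Fix $T\in\cA_\eta$ and put
$$\e:=1/T\leq\eta^2,\qquad J_*:=\cR^{-1}\Delta(T,k).$$
By \equ{nonres}, $J_*$ is bounded independently of $\eta$ and $T$. By
\equ{Theta}, the frequencies of Proposition \ref{flow} satisfy
\beq{freq}
\wo T=2\pi k,\qquad |\wo-\o|\leq C\e,\qquad \wO T=\Theta(T,k).
\eeq

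\subsection{Pseudo periodic solutions by shooting}

\begin{lemma}\label{shoot}
There is a family $\zeta_{\f_0}(t)=(I(t),\f(t),Z(t))$, $0\leq t\leq T$, of
solutions of \equ{Heq}, depending smoothly on $\f_0\in\torus^n$, such that
\beq{bc}
\f(0)=\f_0,\qquad \f(T)=\f_0+2\pi k,\qquad Z(T)=Z(0),
\eeq
\beq{est}
|I(t)|+|Z(t)|+|\f(t)-\f_0-\wo t|\leq C\e\qquad\forall\,t\in[0,T].
\eeq
\end{lemma}

\Proof Consider the solutions of Proposition \ref{flow}. By \equ{scal}, the
conditions \equ{bc} are equivalent to the vanishing of
$$F(y,v):=\frac1{\sqrt\e}\Big(\f(T)-\f_0-2\pi k,\ \
w(T)-w(0)+U(\f_0)\big(J(T)-J(0)\big)\Big).$$
By Proposition \ref{flow} and \equ{freq}, in $C^1$ on the unit ball,
$$F(y,v)=D(y,v)+O(\sqrt\e),\qquad
D(y,v):=\big(\cR y,\ (e^{\ii\Theta(T,k)}-1)v\big).$$
The twist condition and \equ{nonres} give $|D^{-1}|\leq C$. Hence
${\rm id}-D^{-1}F$ is $O(\sqrt\e)$ in $C^1$, and it is a contraction of the
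unit ball. So $F$ has a unique zero there, of size at most $C\sqrt\e$. This
zero is smooth in $\f_0$ by the implicit function theorem, and
$2\pi$-periodic in $\f_0$ by uniqueness. Inserting it in Proposition
\ref{flow} and in \equ{scal} gives \equ{est}. \Qed

\subsection{The variational argument}\label{sec-var}

This is the only place where we use the symplectic structure, and we use it
in the original coordinates. Define $S:\torus^n\to\real$ as the action of
$\zeta_{\f_0}$,
$$S(\f_0):=\int_0^T\Big(I\cdot\dot\f+{\rm Im}\,(\bZ\cdot\dot Z)-H\Big)\,dt .$$
Let $\Gamma:=\{\f\in\torus^n:\ \f_1=0\}$, a torus of dimension $n-1$.

\begin{lemma}\label{crit}
If $\f_0$ is a critical point of $S|_\Gamma$, then $\zeta_{\f_0}$ extends to
a $T$-periodic solution of \equ{Heq}.
\end{lemma}

\Proof Along a family of solutions of \equ{Heq}, the variation of the action
reduces to the boundary terms. The identities \equ{bc} hold for all $\f_0$,
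so
$$dS=\Big[\,I\cdot d\f+{\rm Im}\,(\bZ\cdot dZ)\Big]_{t=0}^{t=T}
=\big(I(T)-I(0)\big)\cdot d\f_0 .$$
At a critical point of $S|_\Gamma$, the points $\zeta_{\f_0}(0)$ and
$\zeta_{\f_0}(T)$ can therefore differ only in the coordinate $I_1$. They
have the same energy. On the segment joining them $\partial_{I_1}H$ is close
to $\o_1$, which is not zero by \equ{mel}. Hence they coincide. \Qed

\noindent{\bf Proof of Theorem \ref{main}:} We use the Lusternik-Schnirelmann
theorem in the following form (see [Am]): {\it a smooth real function on
$\torus^{n-1}$ has either at least $n$ distinct critical values or infinitely
many critical points.} Apply it to $S|_\Gamma$.

In the first case, Lemma \ref{crit} gives $n$ solutions of period $T$ with
different actions. They are geometrically distinct, because the action over a
period is invariant under time translations. In the second case there are
infinitely many distinct orbits. Indeed $\dot\f_1\neq0$, so each orbit meets
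$\{\f_1=0\}$ in at most $|k_1|$ points.

The functions $I$, $Z$ and $\f(t)-\wo t$ are $T$-periodic, and
$\e\leq\eta^2$. So \equ{est} and \equ{freq} give $(i)$, $(ii)$ and the bound
on $\wo-\o$.

Let $T_{\min}$ be the minimal period of one of these solutions. Then
$\f(T_{\min})-\f(0)=2\pi\kappa$ with $\kappa\in\integer^n$, and
$\wo=2\pi\kappa/T_{\min}$. The integer vector
$\ell:=(\kappa_2,-\kappa_1,0,\dots,0)$ is not zero, since $\wo_1\neq0$. It is
orthogonal to $\wo$, and $|\ell|\leq CT_{\min}$. By \equ{mel} and \equ{freq},
$$\frac{\gamma}{2|\ell|^\tau}\leq|\o\cdot\ell|=|(\o-\wo)\cdot\ell|
\leq\frac{C|\ell|}{T}.$$
Hence $T\leq CT_{\min}^{\tau+1}$.

Finally let $\rho>0$. Since $\o$ is rationally independent, there is $t_\rho$
such that every segment $\{\f_0+\o t:\ 0\leq t\leq t_\rho\}$ is $\rho$-dense
in $\torus^n$. By $(i)$ and $(ii)$, each of our orbits follows such a segment
of $\cT$ within distance $C\eta^2(1+t_\rho)$. For small $\eta$ it therefore
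passes within $2\rho$ of every point of $\cT$. \Qed

\section*{References}

\footnotesize

\noindent[Am] Ambrosetti, A.: {\sl Critical points and nonlinear variational
problems}, M\'em. Soc. Math. France (N.S.) {\bf 49} (1992).
\smallskip

\noindent[BB] Bambusi, D.; Berti, M.: {\sl A Birkhoff-Lewis type theorem for
some Hamiltonian PDEs}, arXiv:math/0310182.
\smallskip

\noindent[BBV] Berti, M.; Biasco, L.; Valdinoci, E.: {\sl Periodic orbits
close to elliptic tori and applications to the three-body problem}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (5) {\bf 3} (2004), 87-138;
arXiv:math/0304103.
\smallskip

\noindent[BC] Biasco, L.; Coglitore, F.: {\sl Periodic orbits accumulating
onto elliptic tori for the $(N+1)$-body problem}, Celestial Mech. Dynam.
Astronom. {\bf 101} (2008), 349-373.
\smallskip

\noindent[BL] Birkhoff, G. D.; Lewis, D. C.: {\sl On the periodic motions
near a given periodic motion of a dynamical system}, Ann. Mat. Pura Appl. (4)
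{\bf 12} (1933), 117-133.
\smallskip

\noindent[BM] Bogoliubov, N. N.; Mitropolsky, Y. A.: {\sl Asymptotic methods
in the theory of non-linear oscillations}, Gordon and Breach, New York, 1961.
\smallskip

\noindent[CZ] Conley, C.; Zehnder, E.: {\sl An index theory for periodic
solutions of a Hamiltonian system}, Lecture Notes in Math. {\bf 1007},
Springer, 1983, 132-145.
\smallskip

\noindent[FG] Fonda, A.; Gidoni, P.: {\sl Coupling linearity and twist: an
extension of the Poincar\'e-Birkhoff theorem for Hamiltonian systems},
Nonlinear Differ. Equ. Appl. {\bf 27} (2020), article 55.
\smallskip

\noindent[Mo] Moser, J.: {\sl Proof of a generalized form of a fixed point
theorem due to G. D. Birkhoff}, Lecture Notes in Math. {\bf 597}, Springer,
1977, 464-494.

\end{document}
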